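\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{mprop}{Proposition}
\newtheorem{mcor}{Corollary}
\theoremstyle{definition}
\newtheorem{mdefinition}{Definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}

\title{Stable source algebras and subcentric subgroups}
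\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The source algebra of a block of a finite group has a basis which the defect group permutes from both sides. Barker and Gelvin conjectured that this basis can be chosen to consist of units. It would then be a characteristic biset for the fusion system of the block. We show that the conjecture fails at every prime, already for principal blocks, and that it fails for a solvable group. On the other hand, we prove that every block has an almost source algebra with an invariant basis of units, and that there is a unique smallest one. Its basis contains the subcentric linking locality of the fusion system as a biset. For principal blocks no obstruction to the conjecture is visible on the quasicentric subgroups; in the counterexamples it occurs at subcentric subgroups.
\end{abstract}

\maketitle

\section{Introduction}

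Source algebras were introduced by Puig \cite{Pu1} to record a block together with its local invariants. In particular, the source algebra determines the fusion system of the block \cite{Pu2}. It has a basis which is permuted by left and right multiplication with the defect group, and this basis comes close to being a \textit{characteristic biset} in the sense of Linckelmann and Webb (see \cite[Section~5]{BLO}): its point stabilizers and its cardinality have the required form. What has been missing is stability under the fusion system. Barker and Gelvin \cite{BG} related stability to the existence of an invariant basis consisting of units, and they conjectured that every source algebra has such a basis. For blocks of $p$-solvable groups they found one in a suitable \textit{almost source algebra}, which is a possibly larger corner of the block. Recently, Cocone\c{t} and Todea \cite{CT} proved reduction theorems for the conjecture and investigated it for some simple groups. In this paper we disprove the conjecture at every prime, and we prove its almost source version for all blocks.

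\smallskip

\textbf{Throughout, $\O$ is a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p>0$, or $\O=k$. Moreover, $G$ is a finite group, $B=\O Gb$ is a block with maximal Brauer pair $(D,e_D)$, and $\F$ is the associated fusion system over $D$.}

\smallskip

Our references are \cite{Li,Th} for blocks and \cite{AKO} for fusion systems. We conjugate on the left. For $P\leq D$, we write $e_P$ for the block of $kC_G(P)$ with $(P,e_P)\leq (D,e_D)$, and $\Br_P\colon (\O G)^P\to kC_G(P)$ for the Brauer homomorphism. For an injective homomorphism $\phi\colon P\to D$, set
\[\Delta\phi:=\{(\phi(x),x)\colon x\in P\}\leq D\times D.\]

\begin{mdefinition}
\noindent\begin{itemize}
\item An idempotent $f\in B^D$ is an \textit{almost source idempotent} if $\Br_D(f)\neq 0$ and $\Br_P(f)\in kC_G(P)e_P$ for all $P\leq D$. It is a \textit{source idempotent} if in addition it is primitive in $B^D$. The algebra $fBf$ is then an \textit{almost source algebra}, respectively a \textit{source algebra}.
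\item The group $D\times D$ acts on $fBf$ by $(s,t)a=sat^{-1}$. An $\O$-basis permuted by this action is \textit{invariant}. We call $fBf$ \textit{uniform} if it has an invariant basis consisting of units of $fBf$.
\item A finite $D\times D$-set $Y$ is \textit{$\F$-stable} if, for each morphism $\phi\colon P\to D$ of $\F$, its restrictions along $\phi$ and along the inclusion of $P$ are isomorphic, on either side. It is \textit{characteristic} if moreover all stabilizers have the form $\Delta\phi$ with $\phi$ in $\F$, and $|Y|/|D|$ is prime to $p$.
\end{itemize}
\end{mdefinition}

\textbf{We fix a source idempotent $i$.} It is unique up to conjugacy in $B^D$. The conjecture of Barker and Gelvin says that $iBi$ is uniform.

\begin{Th}\label{ThA}
For every prime $p$ there is a finite group whose principal $p$-block has a source algebra which is not uniform and has no $\F$-stable invariant basis. One can take $SL_3(3)$ for $p=2$, the Rudvalis group for $p=3$, and the symmetric group of degree $p^2$ for $p\geq 5$. The same failure occurs for a $3$-block of a solvable group.
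\end{Th}

\begin{example}\label{Ex1}
Let $G=SL_3(3)$ and $p=2$. The Sylow subgroup $D$ is semidihedral of order $16$. Its central involution $z$ is conjugate in $G$ to a non-central involution $t$ of $D$. In an invariant basis of the source algebra of the principal block, $48$ elements commute with $z$, but only $8$ commute with $t$.
\end{example}

For a principal block, $b$ itself is an almost source idempotent, and it is easy to see that $B$ is uniform. For a general block, $\Br_P(b)$ need not be a block of $kC_G(P)$, and there is no evident replacement for $b$. Our second theorem provides a canonical one.

\begin{Th}\label{ThB}
Every block has an almost source idempotent $f$ with the following properties.
\begin{itemize}
\item[(a)] The algebra $fBf$ is uniform, and its invariant bases are characteristic bisets for $\F$.
\item[(b)] If $h$ is an almost source idempotent and $hBh$ is uniform, then some conjugate of $f$ in $B^D$ lies in $hBh$.
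\end{itemize}
In particular, $f$ is unique up to conjugacy in $B^D$, and $iBi$ is uniform if and only if $f$ is conjugate to $i$.
\end{Th}

We call $f$ the \textit{stable source idempotent} and $fBf$ the \textit{stable source algebra} of the block. Like every almost source algebra, it is Morita equivalent to $B$.

\begin{mcor}\label{Cor1}
Let $f$ be the stable source idempotent. For every $B$-module $U$ and every morphism $\phi\colon P\to D$ of $\F$, the restrictions of $fU$ along $\phi$ and along the inclusion are isomorphic. The transfer map on $H^*(D,k)$ defined by an invariant basis of $fBf$ has as its image the block cohomology $H^*(\F,k)$.
\end{mcor}

Sasaki \cite{Sa} has studied this transfer map for the source algebra itself. We do not decide whether its image is always $H^*(\F,k)$ in that case.

\smallskip

We turn now to the description of the basis, which uses the following notions from the work of Henke \cite{He}.

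\begin{mdefinition}
A finite group $H$ has \textit{characteristic $p$} if $C_H(O_p(H))\leq O_p(H)$. A subgroup of $D$ is \textit{subcentric} if it has a fully normalized $\F$-conjugate $P$ such that $N_\F(P)$ is constrained, that is, is the fusion system of a group of characteristic $p$. The set of subcentric subgroups is denoted by $\F^s$.
\end{mdefinition}

The set $\F^s$ contains the quasicentric subgroups and is usually larger. Henke proved that there is a unique linking locality $\L$ over $\F$ with object set $\F^s$. This is a finite partial group containing $D$, so it is in particular a $D\times D$-set. If $\Gamma$ is a set of subgroups of $D$ closed under $\F$-conjugation, and $Y$ is a $D\times D$-set, write $Y|_\Gamma$ for the set of elements whose stabilizer is $\Delta\phi$ for an $\F$-morphism $\phi$ with domain in $\Gamma$.

\begin{Th}\label{ThC}
Let $\L$ be the subcentric linking locality over $\F$. The stable source algebra has an invariant basis of units which contains a $D\times D$-subset isomorphic to $\L$.
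\end{Th}

This rests on an extension to subcentric subgroups of a theorem of Gelvin and Reeh \cite{GR}, who identified the centric part of the minimal characteristic biset with the centric linking system. For principal blocks one can say more. If $V$ is a simple $kC_G(P)$-module, then its stabilizer $N_D(P,V)$ in $N_D(P)$ acts on $V$, with $P$ acting trivially; see Section~\ref{Mult}.

\begin{mprop}\label{Principal}
Let $b$ be the principal block, $f$ its stable source idempotent and $Y$ an invariant basis of $fBf$. Let $\Sigma$ be the set of all $P\leq D$ such that $C_G(P)/O_{p'}(C_G(P))$ has characteristic $p$.
\begin{itemize}
\item[(a)] We have $\Br_P(i)=e_P$ if $P$ is quasicentric, and also if $P\in\Sigma$ is fully centralized.
\item[(b)] We have $\Br_P(f)=e_P$ for all $P\in\Sigma$, and $Y|_\Sigma\cong\L|_\Sigma$.
\item[(c)] Suppose $\Sigma$ contains every non-trivial subgroup of $D$, as is the case if $G$ is of characteristic $p$-type. Then $Y$ is the union of $\L|_{\Sigma}$ and free orbits. The source algebra is uniform if and only if there is no subgroup $1\neq P<D$ with a simple $kC_G(P)e_P$-module $V$ which has a non-zero free summand as a module for $N_D(P,V)/P$.
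\end{itemize}
\end{mprop}

The subcentric subgroups of \cite{He} include, beyond the quasicentric subgroups, those whose centralizers have characteristic $p$ without being $p$-groups. Such centralizers can have simple modules of dimension greater than one, and these modules produce the principal block examples in Theorem~\ref{ThA}. The construction for Theorem~\ref{ThB} resembles the method of \cite[Theorem~7.2]{He}, which goes back to Chermak \cite{Ch}: a collection of subgroups is enlarged by one $\F$-conjugacy class at a time, and each step is decided inside a normalizer. For finite sets, a stabilization procedure of this kind is due to Broto, Levi and Oliver \cite[Lemma~5.4]{BLO} and was refined by Reeh \cite{Re}. Our proof of Theorem~\ref{ThB}(b) follows the pattern of \cite{Re,GR}. The new difficulty is that the correction terms cannot be adjoined freely, but have to be found inside $B$. Lemma~\ref{Key} shows that they are there.

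\subsubsection*{Organization of the paper} Section~\ref{Mult} collects what we need about idempotents in $B^H$ for a $p$-subgroup $H$. In Section~\ref{Stable} we express uniformity as a numerical condition. Theorem~\ref{ThB} and Corollary~\ref{Cor1} are proved in Section~\ref{Construction}, and Theorem~\ref{ThC} and Proposition~\ref{Principal} in Section~\ref{Localities}. The counterexamples are treated in Section~\ref{Examples}, which depends only on Sections~\ref{Mult} and~\ref{Stable}, apart from the count in Example~\ref{Ex1}.

\section{Idempotents and multiplicity modules}\label{Mult}

\noindent\textbf{Throughout this section, $H$ is a $p$-subgroup of $G$.}

\smallskip

By a \textit{pair} we mean a pair $(P,V)$, where $P$ is a $p$-subgroup of $G$ and $V$ is a simple $kC_G(P)\Br_P(b)$-module, taken up to isomorphism. The group $G$ acts on pairs by conjugation. A pair is \textit{over} a set $\Gamma$ of subgroups if $P\in\Gamma$. For an idempotent $f\in B^P$ put
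\[\mu_f(P,V):=\dim_k\Br_P(f)V.\]
This number is additive on orthogonal sums, depends only on the conjugacy class of $f$ in $B^P$, and is unchanged if $f$ and $(P,V)$ are both conjugated by an element of $G$.

Let $P\leq H$ and let $N_H(P,V)$ be the stabilizer of $(P,V)$ in $H$. The $p$-group $N_H(P,V)/P$ acts on the quotient $\End_k(V)$ of $kC_G(P)$, and this action lifts uniquely to a linear action on $V$. If $f\in B^H$ is an idempotent, then $\Br_P(f)V$ is a direct summand of $V$ for this action.

The next theorem combines Puig's form of Green's indecomposability theorem with the Puig correspondence; see \cite[Sections~18, 19 and~23]{Th}. The pairs $(P,V)$ are the local pointed groups on $B$, and $V$ is the multiplicity module.

\begin{theorem}\label{Puig}
\begin{itemize}
\item[(a)] Every primitive idempotent $e$ of $B^H$ has the form $\Tr_P^H(j)$, where $P\leq H$, $j$ is a primitive idempotent of $B^P$, $\Br_P(j)\neq 0$, and $j\cdot{}^xj=0$ for all $x\in H\setminus P$. There is exactly one pair $(P,V)$ with $\mu_j(P,V)\neq0$, and then $\mu_j(P,V)=1$. This pair is determined by $e$ up to $H$-conjugacy, and it determines $e$ up to conjugacy in $B^H$. We call it the \emph{type} of $e$.
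\item[(b)] For an idempotent $f\in B^H$, let $c^H_f(P,V)$ be the number of idempotents of type $(P,V)$ in a primitive decomposition of $f$ in $B^H$. Then $c_f^H(P,V)$ is the multiplicity of the regular $k[N_H(P,V)/P]$-module as a direct summand of $\Br_P(f)V$.
\end{itemize}
\end{theorem}

By the Krull--Schmidt theorem, a conjugate of $f$ in $B^H$ lies in $hBh$ if and only if $c_f^H\leq c_h^H$.

\begin{lemma}\label{Triangular}
Let $f,f'\in B^H$ be idempotents.
\begin{itemize}
\item[(a)] Let $e\in B^H$ be primitive of type $(P,V)$, and let $(Q,U)$ be a pair with $Q\leq H$. Then $\mu_e(Q,U)=0$ unless $Q$ lies in an $H$-conjugate of $P$. If $|Q|=|P|$, then $\mu_e(Q,U)$ equals $|N_H(P,V):P|$ if $(Q,U)$ is $H$-conjugate to $(P,V)$, and is zero otherwise.
\item[(b)] Let $\Gamma$ be a set of subgroups of $H$ closed under $H$-conjugation and overgroups in $H$. Then $\mu_f$ and $\mu_{f'}$ agree on the pairs over $\Gamma$ if and only if $c^H_f$ and $c^H_{f'}$ do. In particular, $f$ and $f'$ are conjugate in $B^H$ if $\mu_f(Q,U)=\mu_{f'}(Q,U)$ for all pairs with $Q\leq H$.
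\item[(c)] If $N_H(P,V)\leq K\leq H$, then $c^K_f(P,V)=c^H_f(P,V)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $e=\Tr_P^H(j)$ as in Theorem~\ref{Puig}(a). The Mackey formula gives
\begin{equation}\label{Mackey}
\Br_Q(e)=\sum_{xP\in H/P,\ Q\leq {}^xP}\Br_Q({}^xj),
\end{equation}
and the summands are orthogonal. This implies (a). By (a), the values of $\mu_f$ over $\Gamma$ are obtained from the values of $c_f^H$ over $\Gamma$ by a triangular matrix with non-zero diagonal entries. So (b) holds. Part (c) follows from Theorem~\ref{Puig}(b), as $N_K(P,V)=N_H(P,V)$.
\end{proof}

\section{Properties of stable idempotents}\label{Stable}

\noindent\textbf{From now on, $\PP$ is the set of pairs $(P,V)$ with $P\leq D$ and $e_PV=V$. We abbreviate $c_f^D$ to $c_f$.}

\smallskip

We say that $g\in G$ \textit{realizes} an $\F$-isomorphism $\phi\colon P\to Q$ if ${}^g(P,e_P)=(Q,e_Q)$ and $g$ induces $\phi$. Such an element is unique modulo $C_G(P)$. Hence $\F$ acts on $\PP$: the morphism $\phi$ sends $(R,U)\in\PP$ with $R\leq P$ to $({}^gR,{}^gU)$. As $e_D$ has the central defect group $Z(D)$, the algebra $kC_G(D)e_D$ is a matrix algebra over $kZ(D)$. So $\PP$ contains only one pair $(D,V_D)$ over $\{D\}$, and this is the type of $i$.

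\begin{definition}
An idempotent $f\in B^D$ is \textit{adapted} if $\Br_P(f)\in kC_G(P)e_P$ for all $P\leq D$. Let $\Gamma$ be a set of subgroups of $D$ closed under $\F$-conjugation. An adapted idempotent $f$ is \textit{$\Gamma$-stable} if $\mu_f$ is constant on each $\F$-conjugacy class of pairs in $\PP$ over $\Gamma$. It is \textit{stable} if this holds for the set of all subgroups of $D$.
\end{definition}

\begin{lemma}\label{Adapted}
\begin{itemize}
\item[(a)] An idempotent of $B^D$ is adapted if and only if the types of its primitive summands lie in $\PP$.
\item[(b)] Let $f$ be an almost source idempotent and let $Q\leq D$ be fully centralized. Then $\Br_Q(f)$ generates $kC_G(Q)e_Q$ as a two-sided ideal. Equivalently, $\mu_f(Q,U)\neq0$ whenever $(Q,U)\in\PP$.
\end{itemize}
\end{lemma}

\begin{proof}
If $f$ has a summand of type $(P,V)$, then $\Br_P(f)V\neq0$. So $(P,V)\in\PP$ if $f$ is adapted. Conversely, let $e=\Tr_P^D(j)$ have type $(P,V)\in\PP$, and let $x\in D$. The definition of the inclusion of Brauer pairs gives $\Br_Q({}^xj)\in kC_G(Q)e_Q$ for $Q\leq {}^xP$. So $e$ is adapted by \eqref{Mackey}. This proves (a).

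In (b), the group $C_D(Q)$ is a defect group of $e_Q$. It fixes $\Br_Q(f)$, and the image of $\Br_Q(f)$ under $\Br_{C_D(Q)}$ is $\Br_{QC_D(Q)}(f)\neq0$. An idempotent with these properties generates the block as an ideal \cite[Section~6.4]{Li}.
\end{proof}

Let $f$ be an almost source idempotent and $A=fBf$. As an $\O[D\times D]$-module, $A$ is a direct summand of $\O G$. Hence $A$ has an invariant basis $Y$, which is unique up to isomorphism of $D\times D$-sets, and all its stabilizers have the form $\Delta\phi$. For a group isomorphism $\phi\colon P\to Q$ between subgroups of $D$, let $T_\phi$ be the set of elements of $G$ inducing $\phi$. Computing the Brauer quotient of $A$ at $\Delta\phi$ gives
\begin{equation}\label{Fixed}
|Y^{\Delta\phi}|=\dim_k\ \Br_Q(f)\,k[T_\phi]\,\Br_P(f).
\end{equation}
If this is non-zero, then $e_Q\,g\,e_P\neq0$ for some $g\in T_\phi$, so ${}^ge_P=e_Q$ and $\phi$ lies in $\F$. If $g$ realizes $\phi$, then the right hand side of \eqref{Fixed} is the dimension of $\Br_Q(f)\,kC_G(Q)\,{}^g\!\Br_P(f)$.

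The equivalence of (a), (b) and (c) below is in substance due to Barker and Gelvin \cite{BG}, as is the perturbation argument in Step~2. We include a proof in our notation.

\begin{prop}\label{Equiv}
For an almost source idempotent $f$ and $A=fBf$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $f$ is stable.
\item[(b)] For every $\F$-isomorphism $\phi\colon P\to Q$ there is $u\in A^\times$ with $ux=\phi(x)u$ for all $x\in P$.
\item[(c)] $A$ is uniform.
\item[(d)] The invariant bases of $A$ are $\F$-stable.
\end{itemize}
\end{prop}

\begin{proof}
\noindent{\em Step 1:} We show that (a) implies (b). Let $g$ realize $\phi$. Both $f$ and ${}^gf$ lie in $B^Q$. Let $(R,U)$ be a pair with $R\leq Q$. If $(R,U)\in\PP$, then $\mu_f$ and $\mu_{{}^gf}$ agree on it by stability. Otherwise both vanish on it, since $f$ is adapted. By Lemma~\ref{Triangular}(b), there is $v\in(B^Q)^\times$ with $f=v\,{}^gf\,v^{-1}$. So $vg$ commutes with $f$, and $u=fvg$ has the required property.

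\smallskip

\noindent{\em Step 2:} We show that (b) implies (c). Let $Y_0$ be an orbit in an invariant basis $Y$, and let $y\in Y_0$ have stabilizer $\Delta\phi$. Then $\phi$ lies in $\F$, so there is a unit $u$ fixed by $\Delta\phi$. Let $\theta\colon Y_0\to A$ be the equivariant map with $\theta(y)=u$. For $\lambda\in\O$, replace each $y'\in Y_0$ by $y'+\lambda\theta(y')$. The determinant of this substitution is a polynomial in $\lambda$ with constant term $1$. Moreover, $y+\lambda u=u(u^{-1}y+\lambda f)$ is a unit for all but finitely many residue classes of $\lambda$. As $k$ is infinite, a suitable $\lambda$ gives an invariant basis in which $Y_0$ has been replaced by an orbit of units. Treating the orbits in turn yields (c).

\smallskip

\noindent{\em Step 3:} We show that (c) implies (b). Every $\F$-isomorphism is a composite $\psi_2^{-1}\psi_1$ of $\F$-isomorphisms $\psi_1,\psi_2$ with fully centralized image. So we may assume that $Q$ is fully centralized. The idempotent ${}^g\!\Br_P(f)$ of $kC_G(Q)e_Q$ is non-zero, because $\Br_D(f)\neq0$. By Lemma~\ref{Adapted}(b), the right hand side of \eqref{Fixed} is therefore non-zero. So an invariant basis of units contains an element fixed by $\Delta\phi$.

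\smallskip

\noindent{\em Step 4:} We show that (b) implies (d) and that (d) implies (a). Left multiplication with $u$ is an isomorphism from the $\O[P\times D]$-module $A$ to its twist by $\phi$, and right multiplication with $u^{-1}$ does the same on the other side. A permutation module for a $p$-group determines its permutation basis up to isomorphism. Thus (b) implies (d).

Assume (d), and let $g$ realize $\phi\colon P\to Q$. Let $m$ and $m'$ be the vectors of ranks of $\Br_Q(f)$ and ${}^g\!\Br_P(f)$ on the simple $kC_G(Q)e_Q$-modules. Write $\langle\,,\rangle$ for the bilinear form given by the Cartan matrix of this block. By \eqref{Fixed}, the numbers of fixed points of $\Delta\id_Q$, $\Delta\phi$ and $\Delta\id_P$ on $Y$ are $\langle m,m\rangle$, $\langle m,m'\rangle$ and $\langle m',m'\rangle$. They are equal by (d), so $\langle m-m',m-m'\rangle=0$. The Cartan matrix is symmetric and positive definite. Hence $m=m'$, which is (a).
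\end{proof}

\section{Construction of stable idempotents}\label{Construction}

In this section we prove Theorem~\ref{ThB}. We first choose good representatives for the $\F$-conjugacy classes in $\PP$. The main step is Lemma~\ref{Key}, which allows us to pass from a $\Gamma$-stable idempotent to one that is stable on a larger collection.

\begin{definition}
A pair $(P',V')\in\PP$ is \textit{extremal} if, for each $\F$-conjugate $(P,V)$, some $\F$-morphism $N_D(P,V)\to N_D(P',V')$ sends $(P,V)$ to $(P',V')$.
\end{definition}

\begin{lemma}\label{Extremal}
Every $\F$-conjugacy class in $\PP$ contains an extremal pair.
\end{lemma}

\begin{proof}
Choose $(P',V')$ in the class with $P'$ fully normalized. Then $\Aut_D(P')$ is a Sylow $p$-subgroup of $\Aut_\F(P')$. Let $X$ be the stabilizer of $V'$ in $\Aut_\F(P')$. Replacing $V'$ by a conjugate under $\Aut_\F(P')$, we may assume that $X\cap\Aut_D(P')$ is a Sylow $p$-subgroup of $X$.

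Let $\phi\colon P\to P'$ be an $\F$-isomorphism sending $(P,V)$ to $(P',V')$, and put $N=N_D(P,V)$. Then $\phi\Aut_N(P)\phi^{-1}$ is a $p$-subgroup of $X$. After composing $\phi$ with an element of $X$, we may assume that it lies in $\Aut_D(P')$. By the extension axiom, $\phi$ extends to $N$. The image of $N$ normalizes $P'$ and fixes $V'$.
\end{proof}

\noindent\textbf{For the rest of this section, we fix an extremal representative of each $\F$-conjugacy class in $\PP$.}

\begin{lemma}\label{Key}
Let $\Gamma$ be a set of subgroups of $D$ closed under $\F$-conjugation and overgroups. Let $(P,V)\in\PP$ be such that $P\notin\Gamma$ and all proper overgroups of $P$ in $D$ lie in $\Gamma$, and let $(P',V')$ be the representative of its class. Suppose $f$ is an adapted, $\Gamma$-stable idempotent whose primitive summands all have types over $\Gamma$. Then
\[\mu_f(P',V')=\mu_f(P,V)+n\,|N_D(P,V):P|\]
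for an integer $n$ with $0\leq n\leq c_{b-f}(P,V)$.
\end{lemma}

\begin{proof}
Set $N=N_D(P,V)$. Let $g\in G$ realize an $\F$-morphism on $N$ which sends $(P,V)$ to $(P',V')$. As ${}^gN\leq D$, the idempotent $f^*:=g^{-1}fg$ lies in $B^N$. We have
\[\mu_{f^*}(P,V)=\mu_f(P',V').\]
We compare $f$ and $f^*$ in $B^N$, and we put $n:=c^N_{f^*}(P,V)$.

\smallskip

\noindent{\em Step 1:} We show that $c^N_{f^*}(R,U)=c^N_f(R,U)$ for all pairs with $P<R\leq N$. For such a pair we have $R\in\Gamma$, ${}^ge_R=e_{{}^gR}$ and $\mu_{f^*}(R,U)=\mu_f({}^gR,{}^gU)$. If $(R,U)\in\PP$, the last number equals $\mu_f(R,U)$ by $\Gamma$-stability. If $(R,U)\notin\PP$, then both numbers are zero, as $f$ is adapted. Since $P\trianglelefteq N$, the set $\{R\colon P<R\leq N\}$ is closed under $N$-conjugation and overgroups in $N$. So the claim follows from Lemma~\ref{Triangular}(b).

\smallskip

\noindent{\em Step 2:} We prove the displayed formula. Consider a primitive idempotent of $B^N$ of type $(R,U)$. The pair $(P,V)$ is fixed by $N$. So by Lemma~\ref{Triangular}(a), the idempotent contributes to the multiplicity of $(P,V)$ only if $R>P$ or $(R,U)=(P,V)$, and in the second case it contributes $|N:P|$. The contributions with $R>P$ are the same for $f$ and $f^*$ by Step~1. Furthermore, $c^N_f(P,V)=c_f(P,V)=0$ by Lemma~\ref{Triangular}(c), because $P\notin\Gamma$. Hence $\mu_{f^*}(P,V)=\mu_f(P,V)+n|N:P|$.

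\smallskip

\noindent{\em Step 3:} We bound $n$. As $f^*$ is an idempotent of $B^N$, whose identity is $b$, we have $n\leq c_b^N(P,V)$. By Lemma~\ref{Triangular}(c),
\[c_b^N(P,V)=c_b(P,V)=c_f(P,V)+c_{b-f}(P,V)=c_{b-f}(P,V).\qedhere\]
\end{proof}

Order the $\F$-conjugacy classes of subgroups of $D$ so that the orders of their members do not increase. Let $\Gamma_r$ be the union of the first $r$ classes. Then $\Gamma_1=\{D\}$, and each $\Gamma_r$ is closed under $\F$-conjugation and overgroups.

\begin{prop}\label{Existence}
There is a stable almost source idempotent $f$ such that $c_f(D,V_D)=1$, and $c_f(P',V')=0$ for every representative $(P',V')$ with $P'<D$.
\end{prop}

\begin{proof}
We construct adapted, $\Gamma_r$-stable idempotents $f_r$ whose primitive summands have types over $\Gamma_r$. Put $f_1=i$, and suppose $f_r$ is given. Let $(P,V)$ run through representatives of the $D$-conjugacy classes of pairs in $\PP$ over $\Gamma_{r+1}\setminus\Gamma_r$. Let $n(P,V)$ be the integer provided by Lemma~\ref{Key} for $f_r$ and $\Gamma_r$. It is zero if $(P,V)$ is $D$-conjugate to the representative $(P',V')$ of its $\F$-class.

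By the upper bound in that lemma, a primitive decomposition of $b-f_r$ in $B^D$ contains at least $n(P,V)$ idempotents of each of these types $(P,V)$. Add exactly $n(P,V)$ of them to $f_r$, and call the resulting idempotent $f_{r+1}$. It is adapted by Lemma~\ref{Adapted}(a). By Lemma~\ref{Triangular}(a), the multiplicities over $\Gamma_r$ have not changed, and
\[\mu_{f_{r+1}}(P,V)=\mu_{f_r}(P,V)+n(P,V)|N_D(P,V):P|=\mu_{f_r}(P',V').\]
So $f_{r+1}$ is $\Gamma_{r+1}$-stable. The last of the idempotents $f_r$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThB}]
Let $f$ be as in Proposition~\ref{Existence}.

\smallskip

\noindent{\em Step 1:} We prove (a). By Proposition~\ref{Equiv}, $fBf$ is uniform and an invariant basis $Y$ is $\F$-stable. We saw after \eqref{Fixed} that its stabilizers come from morphisms in $\F$. As $c_f(D,V_D)=1$, the idempotent $\Br_D(f)$ is primitive in a matrix algebra over $kZ(D)$. By \eqref{Fixed} and stability, $|Y^{\Delta\alpha}|=|Z(D)|$ for every $\alpha\in\Aut_\F(D)$. An orbit with stabilizer $\Delta\alpha$ contains exactly $|Z(D)|$ points fixed by $\Delta\alpha$. So $Y$ has exactly $|\Out_\F(D)|$ orbits of length $|D|$. All other orbits have length divisible by $p|D|$. Hence $|Y|/|D|\equiv|\Out_\F(D)|\not\equiv0\pmod p$.

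\smallskip

\noindent{\em Step 2:} We prove (b). By Proposition~\ref{Equiv}, $h$ is stable. Put $\delta=c_h-c_f$. We show by induction on $r$ that $\delta\geq0$ on the pairs over $\Gamma_r$. Both $c_h$ and $c_f$ vanish outside $\PP$. For $r=1$ the claim holds because $\Br_D(h)\neq0$.

Assume the claim for $r$. Let $h'$ be a sum of orthogonal primitive summands of $h$, with $\delta(R,U)$ summands of each type $(R,U)$ over $\Gamma_r$ and no others. Over $\Gamma_r$ we have $\mu_{h'}=\mu_h-\mu_f$, so $h'$ is adapted and $\Gamma_r$-stable. For $(P,V)\in\PP$ over $\Gamma_{r+1}\setminus\Gamma_r$, Lemma~\ref{Triangular}(a) gives
\[\mu_h(P,V)-\mu_f(P,V)=\mu_{h'}(P,V)+\delta(P,V)\,|N_D(P,V):P|.\]
The left hand side does not change if $(P,V)$ is replaced by its representative $(P',V')$. Hence
\[\delta(P,V)|N_D(P,V):P|=\bigl(\mu_{h'}(P',V')-\mu_{h'}(P,V)\bigr)+\delta(P',V')|N_D(P',V'):P'|.\]
The first term on the right is non-negative by Lemma~\ref{Key}. The second is non-negative because $c_f(P',V')=0$. This completes the induction. So $c_f\leq c_h$, which is (b).

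The remaining assertions follow from (a) and (b), since $c_i\leq c_f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
A unit as in Proposition~\ref{Equiv}(b) acts on $fU$ and provides the required isomorphism. The transfer defined by any characteristic biset maps $H^*(D,k)$ onto the stable elements; see \cite[Proposition~5.5]{BLO}.
\end{proof}

\section{Invariant bases and subcentric linking localities}\label{Localities}

\noindent\textbf{Throughout this section, $\L$ is the linking locality over $\F$ with object set $\F^s$.}

\smallskip

We use the following facts from \cite[Theorem~A and Sections~5, 6]{He}, written here for conjugation on the left. The set $\F^s$ is closed under $\F$-conjugation and overgroups. Each $x\in\L$ has a domain $D_x\in\F^s$, consisting of the $s\in D$ for which ${}^xs$ is defined and lies in $D$. Conjugation by $x$ is an $\F$-morphism $D_x\to D$. For $P\in\F^s$:
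\begin{itemize}
\item $N_\L(P)$ is a finite group of characteristic $p$. If $P$ is fully normalized, then $N_D(P)$ is a Sylow $p$-subgroup of it, and $C_\L(P)$ is a group of characteristic $p$ with fusion system $C_\F(P)$.
\item Each $\F$-isomorphism $\phi\colon P\to Q$ is induced by some $y\in\L$. Conjugation by $y$ is an isomorphism $N_\L(P)\to N_\L(Q)$, and the elements inducing $\phi$ form the coset $yC_\L(P)$.
\end{itemize}

The group $D\times D$ acts on $\L$ by $(s,t)x=sxt^{-1}$. If $sxt^{-1}=x$, then $t$ normalizes $D_x$, so ${}^xt$ is defined and equals $s$. Thus the stabilizer of $x$ is $\Delta\psi$, where $\psi\colon D_x\to D$ is conjugation by $x$. It follows that
\begin{equation}\label{LFixed}
|\L^{\Delta\phi}|=|C_\L(P)|\qquad\text{for every $\F$-morphism $\phi$ with domain $P\in\F^s$.}
\end{equation}

We also need the following result of Gelvin and Reeh \cite[Section~5]{GR}, which builds on \cite{Re}. There is a characteristic biset $\Lambda$ for $\F$ which embeds in every characteristic biset. It has exactly one orbit with stabilizer $\Delta\alpha$ for each class $[\alpha]\in\Out_\F(D)$. It has no point with stabilizer $\Delta\id_P$ for a fully normalized $P<D$.

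\begin{prop}\label{LambdaL}
The $D\times D$-sets $\Lambda|_{\F^s}$ and $\L$ are isomorphic.
\end{prop}

\begin{proof}
\noindent{\em Step 1:} We show that no $x\in\L$ has stabilizer $\Delta\id_P$ with $P<D$ fully normalized. Otherwise $P=D_x\in\F^s$ and $x\in C_\L(P)$. The group $R=O_p(N_\L(P))$ lies in the Sylow subgroup $N_D(P)$ and is normalized by $x$. So $R\leq D_x=P$, and hence $R=P$. As $N_\L(P)$ has characteristic $p$, we obtain $x\in C_\L(P)\leq P$. But then $D_x=D$, a contradiction.

\smallskip

\noindent{\em Step 2:} We show by downward induction on $|P|$ that $\Lambda$ and $\L$ have the same number of orbits with stabilizer $\Delta\phi$, for every $\F$-morphism $\phi$ with domain $P\in\F^s$. For $P=D$ this follows from \eqref{LFixed}, since $C_\L(D)=Z(D)$. Let $P<D$, and let $P'$ be a fully normalized conjugate of $P$. Neither set has a point with stabilizer $\Delta\id_{P'}$. So the fixed points of this group lie in orbits with larger stabilizers, and by induction there are equally many of them in $\Lambda$ and in $\L$. By stability of $\Lambda$ and by \eqref{LFixed},
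\[|\Lambda^{\Delta\phi}|=|\Lambda^{\Delta\id_{P'}}|=|\L^{\Delta\id_{P'}}|=|\L^{\Delta\phi}|.\]
Subtracting the contributions of the orbits with larger stabilizers proves the claim for $\Delta\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThC}]
By Theorem~\ref{ThB}(a), the stable source algebra has an invariant basis of units, and this is a characteristic biset. So it contains $\Lambda$, and $\Lambda$ contains $\L$ by Proposition~\ref{LambdaL}.
\end{proof}

\begin{lemma}\label{LocalAlgebra}
Let $C$ be a finite group of characteristic $p$ and $R=O_p(C)$. The only idempotents of $(kC)^R$ are $0$ and $1$. In particular, $kC$ is a block.
\end{lemma}

\begin{proof}
The kernel of $kC\to k[C/R]$ is nilpotent and contains the sum of every non-trivial $R$-conjugation orbit on $C$. The trivial orbits span the local algebra $kZ(R)$. So $(kC)^R$ is local.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Principal}]
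Here $D$ is a Sylow $p$-subgroup of $G$ and $\F=\F_D(G)$. By Brauer's third main theorem, $\Br_P(b)=e_P$ is the principal block of $kC_G(P)$. By \cite[Section~10]{He}, the set $\Sigma$ is closed under $\F$-conjugation and overgroups, it contains the quasicentric subgroups, and $\Sigma\subseteq\F^s$. For $P\in\Sigma$ put $\ov{C}(P)=C_G(P)/O_{p'}(C_G(P))$. Lemma~\ref{LocalAlgebra} shows that $kC_G(P)e_P=k\ov{C}(P)$.

(a) The idempotent $\Br_P(i)$ is non-zero. If $P$ is quasicentric, then $\ov{C}(P)$ is a $p$-group by the normal $p$-complement theorem of Frobenius, so $\Br_P(i)=e_P$. If $P\in\Sigma$ is fully centralized, then the image of $C_D(P)$ in $\ov{C}(P)$ is a Sylow $p$-subgroup. It contains $O_p(\ov{C}(P))$ and fixes $\Br_P(i)$. So $\Br_P(i)=e_P$ by Lemma~\ref{LocalAlgebra}.

(b) By (a), $\mu_f(P,V)=\dim V$ if $P\in\Sigma$ is fully centralized. By stability this holds for all $P\in\Sigma$, so $\Br_P(f)=e_P$. Now \eqref{Fixed} gives $|Y^{\Delta\phi}|=|\ov{C}(P)|$ for each $\F$-morphism $\phi$ with domain $P\in\Sigma$. If $P$ is fully normalized, then $\ov{C}(P)$ and $C_\L(P)$ are both groups of characteristic $p$ with fusion system $C_\F(P)$. So they are isomorphic by \cite[Theorem~2.1]{He}. By \eqref{LFixed}, $Y$ and $\L$ therefore have equally many fixed points under each of these groups $\Delta\phi$. As $\Sigma$ is closed under overgroups, $Y|_\Sigma\cong\L|_\Sigma$.

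(c) The first assertion follows from (b). Also by (b), $\Br_P(b-f)=0$ for all $P\neq1$, so $c_f(P,V)=c_b(P,V)$ for $P\neq 1$. If $D\neq 1$, then $f$ has no summand of type $(1,V)$, since such a pair is the only member of its $\F$-class. Thus $f$ is conjugate to $i$ if and only if $c_b(P,V)=0$ whenever $1\neq P<D$. The result follows from Theorems~\ref{ThB} and~\ref{Puig}(b).
\end{proof}

\section{The proof of Theorem~\ref{ThA}}\label{Examples}

By Proposition~\ref{Equiv}, it suffices to show in each case that $i$ is not stable. We use the following criterion.

\begin{lemma}\label{Obstruction}
Let $(P,V)$ and $(P',V')$ be $\F$-conjugate pairs in $\PP$, with $P<D$ and $P'$ fully centralized. Assume one of the following:
\begin{itemize}
\item[(a)] $V$ is free as a module for $N_D(P,V)/P$.
\item[(b)] $V$ has a non-zero free summand as a module for $N_D(P,V)/P$, and $V'$ is indecomposable as a module for $N_D(P',V')/P'$.
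\end{itemize}
Then $\mu_i(P,V)<\mu_i(P',V')$. In case (a), $\mu_i(P,V)=0$.
\end{lemma}

\begin{proof}
The idempotent $i$ is primitive of type $(D,V_D)$, so $c_i(P,V)=0$. By Theorem~\ref{Puig}(b), the direct summand $\Br_P(i)V$ of $V$ has no non-zero free summand. Hence it is zero in case (a), and it is a proper submodule in case (b). On the other hand, $\Br_{P'}(i)V'$ is a non-zero direct summand of $V'$ by Lemma~\ref{Adapted}(b). In case (b) it is therefore equal to $V'$.
\end{proof}

\subsection{Principal blocks}

\noindent\textbf{In this subsection, $b$ is the principal block of $G$ and $D$ is a Sylow $p$-subgroup.}

\smallskip

In each example, $Z(D)=\langle z\rangle$ has order $p$, and $P=\langle t\rangle$ is a $G$-conjugate of $Z(D)$ in $D$ with
\[N_D(P)=C_D(t)=\langle t\rangle\times\langle z\rangle.\]
The group $P$ will be subcentric but not quasicentric. Since $z\in C_G(P)$, it fixes every simple $kC_G(P)$-module $V$. The action of $N_D(P,V)/P\cong\langle z\rangle$ on $V$ is then the one given by $z\in C_G(P)$. So Lemma~\ref{Obstruction}(a) applies with $P'=Z(D)$, as soon as we find a simple module $V$ in the principal block of $C_G(P)$ which is free for $\langle z\rangle$.

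\smallskip

\noindent{\em The prime $2$.} Let $G=SL_3(3)$. All involutions of $G$ are conjugate and have centralizer $GL_2(3)$, and $D$ is semidihedral of order $16$. Let $t$ be a non-central involution of $D$. The group $C_G(t)\cong GL_2(3)$ has characteristic $2$, so it has only one block. The only involution of $O_2(C_G(t))\cong Q_8$ is $t$. Hence $z$ maps to a transposition in $C_G(t)/Q_8\cong S_3$. The $2$-dimensional simple module $V$ of $S_3$ is projective, so it is free for $\langle z\rangle$.

We also verify Example~\ref{Ex1}. We have $\Br_{\langle z\rangle}(i)=1$ by Proposition~\ref{Principal}(a), which gives $|GL_2(3)|=48$ fixed points by \eqref{Fixed}. The group $GL_2(3)$ has just two simple modules, $k$ and $V$. The non-zero idempotent $\Br_P(i)$ annihilates $V$, so it is a primitive idempotent belonging to $k$. The projective cover of $k$ is the permutation module on the cosets of a subgroup of order $3$. This subgroup has $8$ double cosets in $GL_2(3)$, which gives $8$ fixed points.

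\smallskip

\noindent{\em The prime $3$.} Let $G$ be the Rudvalis group. By \cite{Atlas}, $D$ is extraspecial of order $27$ and exponent $3$, and all elements of order $3$ are conjugate, with centralizer $3\cdot A_6$. Let $t\in D\setminus Z(D)$. Then $z$ has non-trivial image in $C_G(t)/\langle t\rangle\cong PSL_2(9)$. Let $V$ be the symmetric square of the natural module of $SL_2(9)$. It is a simple module of dimension $3$. It lies in the principal block, since the only other block of $PSL_2(9)$ is that of the Steinberg module. Every element of order $3$ of $PSL_2(9)$ acts on $V$ with a single Jordan block, so $V$ is free for $\langle z\rangle$.

\smallskip

\noindent{\em The primes $p\geq5$.} Let $G=S_{p^2}$ act on $\mathbb{F}_p\times\mathbb{F}_p$. Let $D\cong C_p\wr C_p$ consist of the maps $(x,y)\mapsto(x+a,\,y+\beta(x))$, where $a\in\mathbb{F}_p$ and $\beta\colon\mathbb{F}_p\to\mathbb{F}_p$ is arbitrary. Let $t$ and $z$ be the translations by $(1,0)$ and $(0,1)$. They have the same cycle type, and $N_D(\langle t\rangle)=\langle t,z\rangle$. The group $C_G(t)\cong C_p\wr S_p$ has characteristic $p$, so it has only one block. The element $z$ permutes the $p$ orbits of $t$ cyclically, so it maps to a $p$-cycle in $S_p$. The character of $S_p$ labelled by $(p-2,2)$ has degree $p(p-3)/2$ and thus defect zero. Its reduction $V$ is simple and projective, so it is free for $\langle z\rangle$.

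\subsection{A solvable group}

\noindent\textbf{In this subsection, $p=3$.}

\smallskip

Let $E=\mathbb{F}_3^2$ and $L=E\rtimes SL_2(3)$. Fix a non-trivial $v\in E$, and set $D=C_L(v)$ and $Z=\langle v\rangle$. Then $D$ is an extraspecial Sylow $3$-subgroup of $L$ with centre $Z$. The element $-1\in SL_2(3)$ normalizes $D$. It fixes two of the four maximal subgroups of $D$, one of which is $E$, and it interchanges the other two, say $M$ and $M'$.

Let $D$ act on $Q_8$ through an automorphism of order $3$, with kernel $M$. Induce this action from $D$ to $L$. As $L$ is transitive on the eight non-trivial elements $w$ of $E$, we obtain a solvable group
\[G=N\rtimes L,\qquad N=\prod_{w}Q_w,\qquad Q_w\cong Q_8.\]
The group $E$ acts on $Q_w$ with kernel $\langle w\rangle$. The group $D$ acts on $Q_v$ and $Q_{-v}$ with kernels $M$ and $M'$. Let $c_w$ be the involution of $Q_w$, and put
\[b=\prod_w\frac{1-c_w}{2}.\]
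Then $kNb$ is a matrix algebra, so $kGb$ is a matrix algebra over a twisted group algebra of $L$. The central idempotents of the latter are supported on $C_L(E)=E$. Hence $b$ is a block of $G$. The coefficient of $1$ in $b$ is non-zero, so $\Br_D(b)\neq0$ and $D$ is a defect group.

Let $P=\langle w\rangle\leq E$ have order $3$. Then $\Br_P(b)=b$ and $C_G(P)=C_N(P)\rtimes C_L(P)$, where $C_L(P)$ is a $3$-group. The group $C_N(P)$ is the product of $Q_w\times Q_{-w}$ and the centres of the other six factors. Thus
\[kC_N(P)b\cong M_2(k)\otimes M_2(k).\]
So $kC_G(P)b$ has a unique simple module $V_P$, which has dimension $4$, and $e_P=b$. It follows that the four pairs $(P,V_P)$ are $\F$-conjugate. The subgroup $Z$ is fully centralized.

Write $J_n$ for the indecomposable $kC_3$-module of dimension $n$. An automorphism of order $3$ of $Q_8$ acts on $M_2(k)$ as conjugation by a Jordan block of size $2$. Hence $V_Z$, as a module for $D/Z\cong D/M\times D/M'$, is the outer tensor product of two copies of $J_2$. Its space of fixed points has dimension $1$, so it is indecomposable. For $P\neq Z$ we have $N_D(P)=E$, and $V_P\cong J_2\otimes J_2\cong J_1\oplus J_3$ as a module for $E/P$. This has a non-zero free summand. By Lemma~\ref{Obstruction}(b), $i$ is not stable. This completes the proof of Theorem~\ref{ThA}. \qed

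\end{document}
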